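\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Instability of random walks by inserting a step]
{A short proof of the instability of set recurrence and Green's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benjamini and Revelle showed that on lamplighter groups, and on certain
polycyclic groups $\Z^m\ltimes\Z^d$ of exponential growth, a set can be
recurrent for one symmetric, finitely supported random walk and transient
for another, and the Green's functions of the two walks need not be
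comparable. We give one short proof for both families. It uses an action
of the group by similarities, and its main estimate comes from inserting a
single step into a path. Their positivity assumption on eigenvalues is not
needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group. Call a probability measure
$\mu$ on $\Gamma$ admissible if it is symmetric and its support is a finite
generating set. The $\mu$-walk starts at the identity and moves from $x$ to
$xs$ with probability $\mu(s)$. Its Green's function is
$G_\mu(x,y)=\sum_{n\geq0}\mu^{*n}(x^{-1}y)$, and we write $G_\mu(y)$ for
$G_\mu(\id,y)$. A set $S\subset\Gamma$ is $\mu$-recurrent if the walk almost
surely visits it infinitely often, and $\mu$-transient if the walk almost
surely visits it finitely often.

How much of this depends on $\mu$? Following \cite{BR}, we say that $\Gamma$
admits instability of recurrence if, for some admissible $\mu$ and $\nu$,
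there is a $\nu$-recurrent set that is $\mu$-transient. It admits
instability of Green's function if, for some admissible $\mu$ and $\nu$, the
functions $G_\mu$ and $G_\nu$ are finite and $\inf_x G_\mu(x)/G_\nu(x)=0$.

These notions arose from the study of the Liouville property, which says
that all bounded harmonic functions are constant. Lyons \cite{Lyons} showed
that this property of a graph is not invariant under quasi-isometry, and
instability of recurrence drives both his example and a later one of
Benjamini and Schramm \cite{BS}. Benjamini and Revelle \cite{BR} then found
that both instabilities also occur on groups with the Liouville property.
Their first theorem is the following, which they state for actions of $\Z^m$
by matrices with positive eigenvalues.

\begin{theorem}
\label{polycyclicthm}
If $\Gamma=\Z^m\ltimes\Z^d$ has exponential volume growth, then it admits
instability of recurrence and of Green's function. Otherwise it admits
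neither.
\end{theorem}

Their second theorem concerns the wreath product $H\wr\Z^d$. An element of
this group is a pair $(f,y)$, where $f:\Z^d\to H$ is a finitely supported
configuration of lamps and $y\in\Z^d$ is the position of a lamplighter. The
product is $(f,y)(f',y')=(f\,f'(\cdot-y),\,y+y')$.

\begin{theorem}
\label{wreaththm}
For every nontrivial finitely generated group $H$ and every $d\geq1$, the
group $H\wr\Z^d$ admits instability of recurrence and of Green's function.
\end{theorem}

We deduce both from one criterion. An action of $\Gamma$ on a metric space
$M$ is by similarities if there is a homomorphism $\phi:\Gamma\to\R$ with
$$
\dist(gp,gq)=e^{\phi(g)}\dist(p,q)\qquad (g\in\Gamma,\ p,q\in M).
$$

\begin{theorem}
\label{similaritythm}
Let a finitely generated group $\Gamma$ act on $M$ by similarities. Suppose
that some $t\in\Gamma$ with $\phi(t)>0$ fixes a point $o$, and that some
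$u\in\Gamma$ satisfies $\dist(up,p)=1$ for all $p\in M$. Then $\Gamma$ admits
instability of recurrence and of Green's function.
\end{theorem}

The example to keep in mind is $t(z)=2z$ and $u(z)=z+1$ on the line.

The main work in \cite{BR} is to prove that a certain set is transient.
This is done separately for the two families, with measures designed to
randomize the lamps, or the $\Z^d$ coordinate, independently of the motion
in the base. The argument uses an almost sure lower bound for a running
maximum, a small ball estimate along a sequence of times chosen backwards
from that maximum, and a stochastic domination to pass from $\Z_2\wr\Z$ to
$H\wr\Z^d$. We need none of these. Instead, we observe that inserting the
letter $u$ at the right place in a path moves the image of $o$ out of a given
ball and into a slightly larger one. The insertion can be undone, so the
larger ball carries more mass by a fixed factor. The only other estimate is
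the elementary Lemma \ref{heightlemma}.

From \cite{BR} we keep the shape of the set, the idea of forming $\nu$ by
adding a long jump to $\mu$, and the Borel--Cantelli argument that produces
runs of long jumps. Affine actions were used to treat lamplighter and other
solvable groups together by Meyerovitch and Yadin \cite{MY}, in their work on
harmonic functions. Comparing families of paths by a local modification is an
old device; see for instance \cite{Kesten}.

\section{Proofs}

We prove Theorem \ref{similaritythm} first, and then exhibit the actions
that give Theorems \ref{wreaththm} and \ref{polycyclicthm}. In the setting of
Theorem \ref{similaritythm}, call $\phi(g)$ the height of $g$ and put
$\|g\|=\dist(go,o)$. Note that $\phi(u)=0$, because
$\dist(u^2o,uo)=\dist(uo,o)=1$.

\begin{lemma}
\label{heightlemma}
Let $X_n$ be the walk generated by an admissible measure $\mu$, and let
$\tau_k=\inf\{n:\phi(X_n)>k\}$. There is a constant $C$ such that, for all
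$k\geq1$ and $0<\epsilon\leq1$,
$$
\E\sum_{n<\tau_k}e^{\epsilon(\phi(X_n)-k)}\leq C\epsilon^{-2}.
$$
\end{lemma}

\begin{proof}
Put $a=\max_{\supp\mu}|\phi|$, $\sigma^2=\E\,\phi(X_1)^2>0$ and
$W_n=e^{\epsilon(\phi(X_n)-k)}$. By symmetry,
$$
\E[W_{n+1}-W_n\mid X_0,\dots,X_n]
=\bigl(\E\cosh(\epsilon\phi(X_1))-1\bigr)W_n
\geq\tfrac12\epsilon^2\sigma^2W_n .
$$
Sum over $n<\tau_k\wedge N$, use $W_{\tau_k\wedge N}\leq e^a$, and let
$N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{similaritythm}]
Take any admissible $\mu$ with $\mu(u)>0$. Let $a=\max_{\supp\mu}|\phi|$ and
$\Lambda=1+2e^a$, define $\alpha>0$ by $\Lambda^\alpha=1+\mu(u)$, and let
$K=4/\alpha$. The function $F(s)=e^ss^{-K}$ is increasing for $s\geq K$. Our
set is
$$
S=\{g:\ \phi(g)\geq K,\ \|g\|\leq F(\phi(g))\}.
$$

We first show that $S$ is $\mu$-transient. A path is a finite word in the
letters $\supp\mu$. Its vertices are the products of its prefixes, and its
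weight is the product of the $\mu$-masses of its letters. For an integer
$k\geq1$, let $\mathcal P_k$ be the set of paths whose maximal height lies in
$(k-1,k]$ and whose final height is nonnegative. Let $w_k(r)$ be the total
weight of the paths in $\mathcal P_k$ whose endpoint $g$ has $\|g\|\leq r$.
Lemma \ref{heightlemma} with $\epsilon=1/k$ gives
\begin{equation}
\label{total}
w_k(\infty)\leq\E\,\#\{n<\tau_k:\phi(X_n)\geq0\}=O(k^2).
\end{equation}
The key inequality is
\begin{equation}
\label{insertion}
w_k(\Lambda r)\geq(1+\mu(u))\,w_k(r)
\qquad\text{for } 1\leq r\leq e^{k-1}/2 .
\end{equation}
To prove it, take a path counted by $w_k(r)$, and let $x$ be its first vertex
with $e^{\phi(x)}>2r$. This vertex exists and is not the initial one, so
$e^{\phi(x)}\leq2re^a$. Insert the letter $u$ just after $x$. Since
$\phi(u)=0$, the new path is again in $\mathcal P_k$. The endpoint changes
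from $xy$, say, to $xuy$, and
$$
\dist(xuyo,xyo)=e^{\phi(x)}\dist(uyo,yo)=e^{\phi(x)}\in(2r,2re^a].
$$
Hence $r<\|xuy\|\leq\Lambda r$, so the new path is counted by
$w_k(\Lambda r)$ but not by $w_k(r)$. The insertion multiplies weights by
$\mu(u)$. It is injective, since $x$ is still the first vertex with
$e^{\phi(x)}>2r$ and we can delete the letter that follows it. This proves
(\ref{insertion}).

Applying (\ref{insertion}) until the radius exceeds $e^{k-1}/2$ gives
$w_k(r)\leq(2re^{1-k})^\alpha w_k(\infty)$ for all $r\geq1$. By
(\ref{total}) and the choice of $K$, it follows that $w_k(F(k))=O(k^{-2})$.
A path ending at $g\in S$ lies in $\mathcal P_k$ for some $k\geq\phi(g)\geq K$,
and then $\|g\|\leq F(k)$. Therefore the expected number of visits to $S$ is
\begin{equation}
\label{finite}
\sum_{g\in S}G_\mu(g)\leq\sum_{k\geq K}w_k(F(k))<\infty .
\end{equation}

Next we find a walk for which $S$ is recurrent. Replacing $t$ by a power,
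assume that $\phi(t)\geq3(K+2)$, and let
$$
\nu=\tfrac12\mu+\tfrac14(\delta_t+\delta_{t^{-1}}).
$$
Let $Y_n$ be the $\nu$-walk, and let $\tau_k$ now refer to $Y_n$. These times
are almost surely finite, because $\phi(Y_n)$ is a nondegenerate symmetric
walk on $\R$. Since $\|gs\|\leq\|g\|+e^{\phi(g)}\|s\|$, Lemma
\ref{heightlemma} with $\epsilon=1$ gives $\E\|Y_{\tau_k}\|=O(e^k)$. From now
on let $k$ range over the perfect squares. By Markov's inequality and the
Borel--Cantelli lemma, almost surely $\|Y_{\tau_k}\|\leq ke^k$ for all large
$k$.

Let $A_k$ be the event that the $\ell=\lceil\frac13\log k\rceil$ steps after
time $\tau_k$ all equal $t$. Then
$\P(A_k)\geq4^{-\ell}\geq\frac14k^{-1/2}$, which is not summable over the
squares. Any $\ell$ steps change the height by $O(\log k)$, while the next
square $k'$ exceeds $k+2\sqrt k$. So for large $k$ the event $A_k$ is
determined by time $\tau_{k'}$, and these events are independent by the
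strong Markov property. Thus almost surely infinitely many $A_k$ occur. On
$A_k$ the walk visits $g=Y_{\tau_k}t^\ell$, which has height at least
$k+(K+2)\log k$. As $t$ fixes $o$, for large $k$ we get
$$
\|g\|=\|Y_{\tau_k}\|\leq ke^k\leq F\bigl(k+(K+2)\log k\bigr)\leq F(\phi(g)),
$$
that is, $g\in S$. Hence $S$ is $\nu$-recurrent.

Finally, $S$ contains all large powers of $t$, so (\ref{finite}) and
irreducibility show that $G_\mu$ is finite. The same argument applies to
$G_\nu$, since $\nu(u)>0$. Recurrence gives $\sum_{g\in S}G_\nu(g)=\infty$, and
comparison with (\ref{finite}) yields $\inf_SG_\mu/G_\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreaththm}]
Let $M$ be the set of finitely supported configurations $p:\Z^d\to H$. For
$p\neq q$ put
$$
\dist(p,q)=\max\{e^{x_1}:\ x\in\Z^d,\ p(x)\neq q(x)\},
$$
where $x_1$ is the first coordinate of $x$. This is an ultrametric, and the
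action $(f,y)p=f\,p(\cdot-y)$ is by similarities with $\phi(f,y)=y_1$. The
element $t$ that moves the lamplighter by $(1,0,\dots,0)$ fixes the trivial
configuration. An element $u=(f,0)$ with $f$ nontrivial exactly at the origin
moves every configuration by distance $1$. Theorem \ref{similaritythm}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polycyclicthm}]
Write the group law as $(k,x)(l,y)=(k+l,x+\Psi_ky)$, where the matrices
$\Psi_k\in GL_d(\Z)$ commute.

Suppose first that some $\Psi_k$ has an eigenvalue $\lambda$ off the unit
circle. Replacing $k$ by an integer multiple, assume that $|\lambda|\geq2$.
The linear forms $L:\C^d\to\C$ with $L\Psi_k=\lambda L$ form a nonzero space
preserved by every $\Psi_l$. This space contains a common eigenvector, so
there are $L\neq0$ and a character $\chi:\Z^m\to\C^\times$ with
$L\Psi_l=\chi(l)L$ and $\chi(k)=\lambda$. Scale $L$ so that $L(v)=1$ for some
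$v\in\Z^d$. Then
$$
(l,x)z=\chi(l)z+L(x)
$$
is an action on $\C$ by similarities, and Theorem \ref{similaritythm} applies
with $t=(k,0)$, $o=0$ and $u=(0,v)$. The growth is exponential, since the
$2^n$ elements $u^{i_0}t\cdots u^{i_{n-1}}t$ with $i_j\in\{0,1\}$ send $0$ to
the distinct points $\sum_j i_j\lambda^j$.

Suppose now that all eigenvalues lie on the unit circle. We must show that
the growth is not exponential and that neither instability occurs. (In
\cite{BR} the group in this case is taken to be $\Z^{m+d}$, but it can also
be, for example, the Heisenberg group.) By Kronecker's theorem the
eigenvalues are roots of unity, so a finite index subgroup of $\Z^m$ acts by
commuting unipotent matrices. Thus $\Gamma$ is virtually nilpotent, and its
balls of radius $n$ have size comparable to $n^D$ for some integer $D$
\cite{Bass}. On such a group, Hebisch and Saloff-Coste
\cite[Theorem 5.1]{HSC} proved that every admissible $\mu$ with $\mu(\id)>0$
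satisfies
$$
C^{-1}n^{-D/2}e^{-C|x|^2/n}\leq\mu^{*n}(x)\leq Cn^{-D/2}e^{-|x|^2/(Cn)}
$$
for some $C$ and all $n\geq1$. Here $|x|$ is the word length, and the lower
bound requires $|x|\leq n/C$. Replacing $\mu$ by $(\mu+\delta_\id)/2$ only
doubles $G_\mu$, so summing over $n$ gives the following for all admissible
$\mu$. If $D\leq2$, then $G_\mu$ is infinite and every nonempty set is
recurrent. If $D\geq3$, then $G_\mu(x)$ is comparable to $(1+|x|)^{2-D}$.

It remains to recall why walks with $c\leq G_\mu/G_\nu\leq1/c$ have the same
recurrent sets, a standard fact (compare \cite{BPP}). Let $h^A_\mu(x)$ be the
probability that the $\mu$-walk started at $x$ hits $A$. For finite $A$,
decomposing at the last visit gives
$h^A_\nu=\sum_{y\in A}G_\nu(\cdot,y)q(y)$ with $q\geq0$. So
$V=\sum_{y\in A}G_\mu(\cdot,y)q(y)$ satisfies $c\,h^A_\nu\leq V\leq1/c$, and
stopping the $\mu$-walk on entering $A$ gives $V\leq h^A_\mu/c$. Hence
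$h^A_\mu\geq c^2h^A_\nu$, and this extends to infinite $A$ by exhaustion. If
$S$ is $\nu$-recurrent, then $h^S_\nu\equiv1$ by irreducibility. Thus
$h^S_\mu\geq c^2$ everywhere, and $S$ is $\mu$-recurrent by L\'evy's zero-one
law.
\end{proof}

\section{Further questions and remarks}

\begin{itemize}

\item
In Theorem \ref{similaritythm}, every admissible measure can play the role of
$\mu$. If $\mu(u)=0$, insert a fixed word of length $j$ in $\supp\mu$ whose
product is $u$. For $2r\leq e^{k-1-(j+1)a}$ the new vertices have height at
most $k-1$, so (\ref{insertion}) holds with the weight of this word in place
of $\mu(u)$. Only the constants change in the rest of the proof.
\medskip

\item
Benjamini and Revelle point to two restrictions in Theorem
\ref{polycyclicthm}: the normal subgroup is abelian, and the extension
splits. Neither is needed to produce the action. Let $N\lhd\Gamma$ be finitely
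generated with $\Gamma/N$ abelian, and suppose that conjugation by some $t$
has an eigenvalue off the unit circle on $\Hom(N,\C)$. As before, after
inverting $t$ if necessary, there is a nonzero homomorphism $L:N\to\C$ with
$L(gng^{-1})=\chi(g)L(n)$ and $|\chi(t)|>1$. Put
$$
b(g)=\frac{L(gtg^{-1}t^{-1})}{1-\chi(t)} .
$$
Then $b(gh)=b(g)+\chi(g)b(h)$, $b(t)=0$, and $b=L$ on $N$. So
$gz=\chi(g)z+b(g)$ is an action on $\C$ in which $t$ fixes $0$ and $N$ acts by
translations. After scaling $L$, Theorem \ref{similaritythm} applies.
\medskip

\item
Theorem \ref{similaritythm} also covers the Baumslag--Solitar groups
$BS(1,n)$ for $n\geq2$, through their action on the line. It covers $H\wr Q$
whenever $H$ is as in Theorem \ref{wreaththm} and $Q$ is finitely generated
with a nonzero homomorphism to $\R$: use that homomorphism in place of the
first coordinate.
\medskip

\item
It is asked in \cite{BR} whether exponential growth always forces
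instability of Green's function. The proof above does not settle this. It
needs a nonzero homomorphism to $\R$ to locate the insertion, and so it says
nothing about torsion groups. Is there a way to insert steps injectively
that uses only the growth of the group?

\end{itemize}

\begin{thebibliography}{9}

\bibitem{Bass}
H.~Bass, \emph{The degree of polynomial growth of finitely generated
nilpotent groups}, Proc. London Math. Soc. (3) \textbf{25} (1972), 603--614.

\bibitem{BPP}
I.~Benjamini, R.~Pemantle, and Y.~Peres, \emph{Martin capacity for Markov
chains}, Ann. Probab. \textbf{23} (1995), 1332--1346.

\bibitem{BR}
I.~Benjamini and D.~Revelle, \emph{Instability of set recurrence and Green's
function on groups with the Liouville property}, arXiv:math/0310258 (2003).

\bibitem{BS}
I.~Benjamini and O.~Schramm, \emph{Harmonic functions on planar and almost
planar graphs and manifolds, via circle packings}, Invent. Math.
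\textbf{126} (1996), 565--587.

\bibitem{HSC}
W.~Hebisch and L.~Saloff-Coste, \emph{Gaussian estimates for Markov chains
and random walks on groups}, Ann. Probab. \textbf{21} (1993), 673--709.

\bibitem{Kesten}
H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys.
\textbf{4} (1963), 960--969.

\bibitem{Lyons}
T.~Lyons, \emph{Instability of the Liouville property for quasi-isometric
Riemannian manifolds and reversible Markov chains}, J. Differential Geom.
\textbf{26} (1987), 33--66.

\bibitem{MY}
T.~Meyerovitch and A.~Yadin, \emph{Harmonic functions of linear growth on
solvable groups}, Israel J. Math. \textbf{216} (2016), 149--180;
arXiv:1408.6243.

\end{thebibliography}

\end{document}
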